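\documentclass[reqno]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent{\textbf {#1}  }}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ent}{\operatorname{ent}}

\begin{document}

\title{Homogeneous boxes in hypergraphs with few copies of a given pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $k$-uniform hypergraph in which some $k$-partite pattern is
rare has a very large complete or empty $k$-partite subgraph.

Specifically, let $k\geq3$ and $d\geq1$. There are $c>0$ and $K$ with the
following property. If a $k$-graph of large order $n$ has at most
$n^{kd}/(\log n)^{K}$ copies of some $k$-partite pattern with parts of size
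$d$, then it has a complete or empty $k$-partite subgraph with parts of size at least
\[
c\left(\frac{\log n}{(\log\log n)^{2}}\right)^{1/(k-2)}.
\]
The exponent $1/(k-2)$ is best possible. This establishes a conjecture of
Conlon, Fox and Sudakov, in every uniformity, for hypergraphs of bounded
$\mathrm{VC}_{k-1}$-dimension.

For an arbitrary forbidden induced subgraph we obtain a smaller gain in the
exponent, and a partition into almost homogeneous sets of size
$\Omega((\log n)^{1/(k-2)})$. These two results answer a question and confirm a
conjecture of Amir, Shapira and Tyomkyn.
\end{abstract}

\section{Introduction}

A $k$-uniform hypergraph is called a $k$-graph, and $i_{H}(G)$ denotes the
number of induced copies of $H$ in $G$. A \emph{$t$-box} in a $k$-graph is a
family of $k$ disjoint $t$-sets of vertices. It is \emph{homogeneous} if either
all or none of the $k$-sets meeting each of its parts are edges. A vertex set is
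\emph{$\varepsilon$-homogeneous} if its edge density is at most $\varepsilon$
or at least $1-\varepsilon$. Logarithms are to base $2$.

By a theorem of Erd\H{o}s \cite{Erd64}, every $k$-graph of order $n$ has a
homogeneous $t$-box with $t=\Omega((\log n)^{1/(k-1)})$, and random $k$-graphs
have no larger ones. Conlon, Fox and Sudakov \cite{CFS12} conjectured that a
forbidden induced subgraph is worth one unit of uniformity (see also
\cite{AST21}, Section 1.2).

\begin{problem}
\label{prob} Let $k\geq3$ and let $H$ be a $k$-graph. Does every $k$-graph $G$
of order $n$ with $i_{H}(G)=0$ have a homogeneous $t$-box with
\[
t\geq(\log n)^{1/(k-2)-o(1)}\,?
\]
\end{problem}

For $k=3$, R\"{o}dl and Schacht \cite{RoSc12} obtained $t=\omega(\sqrt{\log n})$,
and the bound $t\geq(\log n)^{1/2+\delta}$ was proved in \cite{CFS12}, with
$\delta>0$ tending to $0$ as $H$ grows. For $k\geq4$, Amir, Shapira and Tyomkyn
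\cite{AST21} asked whether the bound of Erd\H{o}s can be improved at all.

We borrow the hypothesis of few copies from the following theorem of Nikiforov \cite{Nik06} on
graphs, which extends a result of R\"{o}dl \cite{Rod86}.

\begin{theorem}
\label{nik} Given $\varepsilon>0$ and a graph $H$ of order $h$, there is $\xi>0$
such that every graph $G$ of large order $n$ with $i_{H}(G)<\xi n^{h}$ splits,
up to a bounded number of vertices, into a bounded number of
$\varepsilon$-homogeneous sets of equal size.
\end{theorem}

Its proof rests on two observations. First, the hypothesis of having few copies
survives the passage to a large cluster, so it can be used again and again.
Second, where a rare configuration is all but complete, the missing adjacencies
are nearly determined. Lemma \ref{weak} below loosely resembles these observations, with
arbitrary weightings of the $k$-tuples in place of clusters.

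A \emph{$d$-pattern} is a function $F:[d]^{k}\to\{0,1\}$. A \emph{copy} of $F$
in $G$ is an array of $kd$ distinct vertices $x_{ij}$ $(i\in[k],\ j\in[d])$ such
that, for every $\omega\in[d]^{k}$, the set
$\{x_{1\omega_{1}},\dots,x_{k\omega_{k}}\}$ is an edge exactly when
$F(\omega)=1$. The other $k$-sets are unrestricted. Let $p_{F}(G)$ be the number
of copies of $F$ in $G$. The classes of $k$-graphs that omit some pattern are
precisely those of bounded $\mathrm{VC}_{k-1}$-dimension (see \cite{CPT19}). Here
is our main result.

\begin{theorem}
\label{main} Let $k\geq3$ and $d\geq1$. There are $c=c(k,d)>0$ and $K=K(k,d)$
such that the following is true for every $d$-pattern $F$ and every $k$-graph $G$
of sufficiently large order $n$.

If $p_{F}(G)\leq n^{kd}/(\log n)^{K}$, then $G$ has a homogeneous $t$-box with
\[
t\geq c\left(\frac{\log n}{(\log\log n)^{2}}\right)^{1/(k-2)}.
\]
\end{theorem}

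This is optimal except for the factor $(\log\log n)^{2}$; see Section \ref{ext}.
For $k\geq4$, we know of no earlier bound, even when $p_{F}(G)=0$, whose exponent
exceeds $1/(k-1)$ by an amount independent of $F$.

We derive Theorem \ref{main} from a structural statement. It says that the
$k$-tuples can be split into quasipolynomially many cells, each cut out by
conditions on $(k-1)$-tuples, so that $G$ is almost constant on the cells. It is
most easily phrased in terms of protocols; these and the density $\rho_{F}$ are
defined in Section \ref{nota}.

\begin{theorem}
\label{prot} Let $k\geq2$ and $d\geq1$. There is $C=C(k,d)$ such that the
following is true for every $0<\eta\leq1/2$, every $d$-pattern $F$, every finite
set $V$ and every $g:V^{k}\to\{0,1\}$.

If $\rho_{F}(g)\leq\eta^{C}$, then some protocol of length at most
$C\log^{2}(1/\eta)$ outputs $g(x)$ for all but at most $\eta|V|^{k}$ tuples $x$.
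\end{theorem}

For $k=2$, the connection between VC-dimension and short protocols is due to
Kremer, Nisan and Ron \cite{KNR99}. Chernikov and Towsner \cite{ChTo20} showed
that bounded $\mathrm{VC}_{k-1}$-dimension allows an approximation by boundedly
many relations of smaller arity. For $k=3$, Terry \cite{Ter23} showed that
polynomially many classes of pairs suffice, over a much larger partition of the
vertices. What matters for us is that the \emph{total} length in Theorem
\ref{prot} is polylogarithmic.

Forbidding one induced subgraph need not exclude any pattern, and we do not
settle Problem \ref{prob} for an arbitrary $H$. In that generality we prove the
following weaker bound, which answers the question from \cite{AST21} quoted above.

\begin{theorem}
\label{gen} Let $h\geq k\geq3$. There is $\delta=\delta(k,h)>0$ such that the
following is true for every $k$-graph $H$ of order $h$ and every $k$-graph $G$ of
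sufficiently large order $n$.

If $i_{H}(G)\leq n^{h}/\log n$, then $G$ has a homogeneous $t$-box with
$t\geq(\log n)^{1/(k-1)+\delta}$.
\end{theorem}

If a small proportion of exceptional $k$-sets is tolerated, the exponent
$1/(k-2)$ is attained for every $H$. This gives a hypergraph form of Theorem
\ref{nik}.

\begin{theorem}
\label{part} Let $\varepsilon>0$ and $h\geq k\geq3$. There are $\xi>0$ and $c>0$
such that the following is true for every $k$-graph $H$ of order $h$ and every
$k$-graph $G$ of sufficiently large order $n$.

If $i_{H}(G)<\xi n^{h}$, then $V(G)$ can be partitioned into
$\varepsilon$-homogeneous sets whose sizes differ by at most one and are at least
$c(\log n)^{1/(k-2)}$.
\end{theorem}

The existence of one such set when $i_{H}(G)=0$ was proved for $k=3$ in
\cite{AST21}, and conjectured there for all $k$. The same paper shows that the
order of magnitude cannot be increased.

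Theorem \ref{prot} is proved in Section \ref{sprot} and Theorem \ref{main} in
Section \ref{smain}. Section \ref{ext} treats hereditary properties and the
sharpness of the exponent. Theorems \ref{gen} and \ref{part} are proved in Section
\ref{sind}.

Several of our tools are borrowed. Taking conditionally independent copies is
familiar from the entropy approach to Sidorenko's conjecture \cite{Sze14}.
Predicting one label from the others goes back to \cite{HLW94}. We transmit
samples by rejection sampling, as in \cite{HJMR10}, and reduce the error by
boosting \cite{FrSc97}. Lemma \ref{hold} is the standard H\"{o}lder inequality for
box norms (cf. \cite{Hat10}). The closest recent work is Mubayi's theorem
\cite{Mub26} that a positive density of copies of a $k$-graph forces a blow-up
with parts of size $\Omega((\log n)^{1/(k-1)})$. The blow-up steps in Section
\ref{sind} are variants of that statement. The main new ingredient is Lemma
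\ref{weak}.

\subsection{\label{nota}Notation}

Let $V$ be a set of size $n$. We identify a $k$-graph $G$ on $V$ with the function
$g:V^{k}\to\{0,1\}$ that equals $1$ exactly when the coordinates are distinct and
form an edge. Random objects are uniform unless another distribution is named.

An \emph{$h\times t$ grid} is an array $\mathbf{x}=(x_{ij})$ of elements of $V$,
not necessarily distinct, with $i\in[h]$ and $j\in[t]$. Its \emph{transversals}
are the tuples
\[
x_{\omega}=(x_{1\omega_{1}},\dots,x_{h\omega_{h}}),\qquad\omega\in[t]^{h}.
\]
For a $d$-pattern $F$, let $\rho_{F}(g)$ be the probability that a random
$k\times d$ grid satisfies $g(x_{\omega})=F(\omega)$ for every $\omega$. Thus
\begin{equation}
\rho_{F}(g)\leq p_{F}(G)/n^{kd}+(kd)^{2}/n. \label{rho}
\end{equation}

For $x\in V^{k}$, let $x^{(i)}$ be $x$ with its $i$th coordinate deleted. A
\emph{protocol} consists of indices $i_{1},\dots,i_{m}\in[k]$, finite sets
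$A_{1},\dots,A_{m}$, and rules that attach to each $x\in V^{k}$ \emph{messages}
$a_{j}\in A_{j}$. The message $a_{j}$ must be a function of $a_{1},\dots,a_{j-1}$
and $x^{(i_{j})}$; we say that it is sent by \emph{player} $i_{j}$. The
\emph{output} is a $\{0,1\}$-valued function of $a_{1},\dots,a_{m}$, and the
\emph{length} is $\sum_{j}\log|A_{j}|$. This is the number-on-the-forehead model of
\cite{CFL83}.

We write $\Ent$ for Shannon entropy and $\ent$ for the binary entropy function.
For a distribution $\mu$ on a finite set $\Omega$, put
$D(\mu)=\log|\Omega|-\Ent(\mu)$.

\section{\label{sprot}Proof of Theorem \ref{prot}}

We begin with two known facts. Say that an array $Y:[s]^{k}\to\{0,1\}$
\emph{contains} a $d$-pattern $F$ if there are injections $\sigma_{i}:[d]\to[s]$
with $Y(\sigma_{1}(\omega_{1}),\dots,\sigma_{k}(\omega_{k}))=F(\omega)$ for all
$\omega$. The next lemma and its proof are standard (cf. \cite{CPT19}).

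\begin{lemma}
\label{count} Let $\varepsilon>0$. If $s$ is sufficiently large in terms of
$\varepsilon,k,d$, then for each $d$-pattern $F$ at most $2^{\varepsilon s^{k}}$
arrays $[s]^{k}\to\{0,1\}$ do not contain $F$.
\end{lemma}

\begin{proof}
Choose $0<\alpha<1/2$ with $\ent(\alpha)\leq\varepsilon$. By Erd\H{o}s's theorem
\cite{Erd64}, for large $s$ every subset of $[s]^{k}$ with at least $\alpha s^{k}$
points includes a product of $k$ sets of size $d$. The arrays not containing $F$
shatter no such product, and so they shatter no set of at least $\alpha s^{k}$
points. By the Sauer--Shelah lemma \cite{Sau72}, \cite{She72}, their number is at most
$\sum_{j\leq\alpha s^{k}}\binom{s^{k}}{j}\leq2^{\varepsilon s^{k}}$.
\end{proof}

\begin{lemma}
\label{rare} Let $\mu$ be a distribution on a finite set $\Omega$, let $a>0$, and
let $B\subset\Omega$ satisfy $|B|\leq2^{-a}|\Omega|$. Then
$\mu(B)\leq(D(\mu)+1)/a$.
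\end{lemma}

\begin{proof}
Conditioning on membership of $B$ gives
\[
\Ent(\mu)\leq1+\mu(B)(\log|\Omega|-a)+(1-\mu(B))\log|\Omega|,
\]
which is the assertion.
\end{proof}

The following lemma is the heart of the paper. Its accuracy is only constant, but
it applies to every weighting of the tuples, at a cost logarithmic in the largest
weight.

\begin{lemma}[Prediction Lemma]
\label{weak} There is $C_{0}=C_{0}(k,d)$ with the following property. Let $L$ be a
positive integer, let $F$ be a $d$-pattern, and let $g:V^{k}\to\{0,1\}$ satisfy
$\rho_{F}(g)\leq2^{-C_{0}L}$. Let $\nu$ be a distribution on $V^{k}$ with
$\nu(x)\leq2^{L}n^{-k}$ for all $x$. Then some protocol of length at most $C_{0}L$
outputs $g(x)$ with probability at least $8/9$ when $x$ is drawn from $\nu$.
\end{lemma}

\begin{proof}
Here is the plan. We grow a random $k\times s$ grid around $x$, one row at a time,
so that all its transversals play the same role. Since $F$ is rare, the values of
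$g$ on this grid have small entropy, and so $g(x)$ can be guessed from the other
values. Each of the other values is known to some player. Finally, the new
vertices of row $i$ can be drawn without looking at $x_{i}$, so player $i$ can
draw and announce them.

Put $\varepsilon=1/54$, and fix $s\geq1/\varepsilon$ for which Lemma \ref{count}
holds. We shall choose $C_{1}$ large in terms of $k$ and $s$, and then $C_{0}$
larger still.

\medskip
\emph{1 Growing the grid}

For $0\leq i\leq k$ we define a distribution $\nu_{i}$ on arrays having $s$
entries in each of the first $i$ rows and one entry in each remaining row. Let
$\nu_{0}=\nu$. Write an outcome of $\nu_{i-1}$ as $(v,y)$, where $v$ is the entry
in row $i$ and $y$ consists of the other rows. Let $q_{i}(\cdot|y)$ be the
conditional distribution of $v$ given $y$; take it to be uniform if $y$ has
probability zero. To obtain $\nu_{i}$, keep $v$ as the first entry of row $i$, and
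append $s-1$ entries drawn independently from $q_{i}(\cdot|y)$.

Given $y$, all $s$ entries of row $i$ are independent and identically distributed.
If $\nu_{i-1}$ is invariant under permutations within each of the first $i-1$
rows, then such permutations preserve both the distribution of $y$ and
$q_{i}(\cdot|y)$. By induction, $\nu_{k}$ is invariant under permutations within
each row. Its transversal at $o=(1,\dots,1)$ is the original tuple $x$.

Put $\delta_{i}=\E\,D(q_{i}(\cdot|y))$, where $y$ is distributed as in $\nu_{i-1}$.
The chain rule for entropy gives
\[
\delta_{i}\leq D(\nu_{i-1}),\qquad
D(\nu_{i})=D(\nu_{i-1})+(s-1)\delta_{i}\leq sD(\nu_{i-1}).
\]
As $D(\nu)\leq L$, we conclude that
\begin{equation}
D(\nu_{k})\leq s^{k}L\quad\text{and}\quad\delta_{i}\leq s^{k}L\quad(i\in[k]).
\label{div}
\end{equation}

\emph{2 Guessing one value}

For a $k\times s$ grid $\mathbf{x}$, let $Y$ be the array
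$Y_{\omega}=g(x_{\omega})$. If $\mathbf{x}$ is uniform, then $Y$ contains $F$ with
probability at most $s^{kd}\rho_{F}(g)\leq2^{-C_{0}L/2}$. From now on let
$\mathbf{x}$ be drawn from $\nu_{k}$. By Lemma \ref{rare} and (\ref{div}), $Y$
contains $F$ with probability at most
\[
\frac{s^{k}L+1}{C_{0}L/2}\leq\frac{4s^{k}}{C_{0}}\leq\varepsilon.
\]
Condition on whether this happens. Lemma \ref{count} yields
\[
\Ent(Y)\leq1+\varepsilon s^{k}+\varepsilon s^{k}\leq3\varepsilon s^{k}.
\]
Conditioning does not increase entropy, so the chain rule implies
\[
\sum_{\omega\in[s]^{k}}\Ent\bigl(Y_{\omega}\mid(Y_{\omega'})_{\omega'\neq\omega}\bigr)
\leq\Ent(Y).
\]
By the invariance of $\nu_{k}$ the summands are equal, and hence each is at most
$3\varepsilon=1/18$. Let $P$ be the most likely value of $Y_{o}$ given
$(Y_{\omega})_{\omega\neq o}$. Since $\min\{p,1-p\}\leq\ent(p)$, we have
\begin{equation}
\Pr(P\neq g(x))\leq1/18. \label{guess}
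\end{equation}

\emph{3 Announcing the grid}

Put $T=2^{C_{1}L}$. For each of the $k(s-1)$ entries to be appended, take an
independent list of $T^{2}$ independent pairs $(w_{l},\theta_{l})$, with $w_{l}$
uniform in $V$ and $\theta_{l}$ uniform in $[0,T]$. All players know these lists.

The entries are produced row by row. When row $i$ is treated, $y$ is determined by
$x^{(i)}$ and the earlier messages. So player $i$ knows $q=q_{i}(\cdot|y)$. For each
new entry of the row, he sends the least $l$ in its list with
$\theta_{l}<nq(w_{l})$, or sends $l=1$ if there is none. The new entry is $w_{l}$.
Let $q'$ be its distribution given $x$ and the earlier entries.

Let $\beta$ be the $q$-measure of $\{v:q(v)>T/n\}$, and put
\[
z=\sum_{v}\min\{q(v),T/n\},
\]
so that $1-\beta\leq z\leq1$. A given pair $(w_{l},\theta_{l})$ passes the test and
has $w_{l}=v$ with probability $\min\{q(v),T/n\}/T$. If $\beta\leq1/2$, then no
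pair passes with probability at most $(1-z/T)^{T^{2}}\leq e^{-T/2}$, and therefore
\[
q'(v)\geq(1-e^{-T/2})\min\{q(v),T/n\}\qquad(v\in V).
\]
It follows that the total variation distance between $q$ and $q'$ is at most
$2\beta+e^{-T/2}$. This bound is trivial if $\beta>1/2$.

The set $\{v:q(v)>T/n\}$ has at most $n/T$ elements. By Lemma \ref{rare} and
(\ref{div}), when $y$ is distributed as in $\nu_{i-1}$,
\[
\E\,\beta\leq\frac{\delta_{i}+1}{C_{1}L}\leq\frac{2s^{k}}{C_{1}}.
\]
Couple the players' grid with the grid of Step 1, starting from the same $x$ and
proceeding entry by entry. Summing over the entry at which they first disagree, we
see that they differ with probability at most
\begin{equation}
ks\left(4s^{k}/C_{1}+e^{-T/2}\right)\leq1/18. \label{coup}
\end{equation}

Once the grid is complete, for each $\omega\neq o$ fix an $i$ with
$\omega_{i}\neq1$. The transversal $x_{\omega}$ does not use the first entry of row
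$i$, so player $i$ can send $g(x_{\omega})$. The output is computed from these
values by the rule defining $P$, extended arbitrarily to values of probability
zero. The length is at most $2ksC_{1}L+s^{k}\leq C_{0}L$.

By (\ref{guess}) and (\ref{coup}), the output is wrong with probability at most
$1/9$, taken over $x$ and the lists. Fixing the lists suitably gives the required
protocol.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prot}]
Put $r=\lceil2\log(1/\eta)\rceil$, $L=2r$ and $C=18C_{0}$. Since
$r\leq3\log(1/\eta)$, we have $\rho_{F}(g)\leq\eta^{C}\leq2^{-C_{0}L}$.

We construct protocols $\Pi_{1},\dots,\Pi_{r}$ in turn. Let
$W_{j}(x)=4^{e_{j}(x)}$, where $e_{j}(x)$ is the number of protocols among
$\Pi_{1},\dots,\Pi_{j}$ that are wrong at $x$. In particular, $W_{0}=1$. As
$1\leq W_{j-1}\leq2^{L}$, Lemma \ref{weak} applies to the distribution
proportional to $W_{j-1}$. Let $\Pi_{j}$ be the protocol it provides. Then
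\[
\E\,W_{j}\leq\left(1+\tfrac{3}{9}\right)\E\,W_{j-1},
\]
and so $\E\,W_{r}\leq(4/3)^{r}$.

Run all $r$ protocols and output the majority value, breaking ties arbitrarily. If
the result is wrong at $x$, then $W_{r}(x)\geq2^{r}$. By Markov's inequality this
happens for a proportion at most $(2/3)^{r}\leq\eta$ of the tuples. The total length
is at most $2C_{0}r^{2}\leq C\log^{2}(1/\eta)$.
\end{proof}

\section{\label{smain}Proof of Theorem \ref{main}}

Fix a positive integer $t$. For $f:V^{h}\to[0,1]$, define
\[
Z(f)=\E\prod_{\omega\in[t]^{h}}f(x_{\omega}),
\]
the expectation being over a random $h\times t$ grid. For $S\subset V^{h}$, we
write $Z(S)$ for $Z(1_{S})$. This is the probability that all transversals lie
in $S$.

\begin{lemma}
\label{hold} For any functions $f_{\omega}:V^{h}\to[0,1]$, $\omega\in[t]^{h}$,
\[
\E\prod_{\omega}f_{\omega}(x_{\omega})\leq\prod_{\omega}Z(f_{\omega})^{1/t^{h}}.
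\]
In particular, $Z(f)\geq(\E f)^{t^{h}}$.
\end{lemma}

\begin{proof}
Fix all rows except row $i$. The average of $\prod_{\omega}f_{\omega}(x_{\omega})$
over row $i$ factors as $Q_{1}\cdots Q_{t}$, where $Q_{j}$ is the average over
$x_{ij}$ of the product of the factors with $\omega_{i}=j$. By H\"{o}lder's
inequality,
\[
\E\,Q_{1}\cdots Q_{t}\leq\prod_{j}(\E\,Q_{j}^{t})^{1/t}.
\]
Here $\E\,Q_{j}^{t}$ is an expectation of the original form, in which each
$f_{\omega}$ is replaced by the function whose index is $\omega$ with its $i$th
coordinate changed to $j$. Doing this for $i=1,\dots,h$ proves the first
assertion. For the second, take one $f_{\omega}$ equal to $f$ and the others equal
to $1$.
\end{proof}

The next lemma turns a short protocol into many constant grids. Each bit of the
protocol costs $t^{k-1}$ in the exponent, rather than $t^{k}$.

\begin{lemma}
\label{box} Suppose that a protocol of length $\ell$ outputs $g(x)$ for all but at
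most $\eta n^{k}$ tuples $x\in V^{k}$. Then, for some $b\in\{0,1\}$,
\[
Z(g^{-1}(b))\geq(1-\eta)^{t^{k}}2^{-\ell t^{k-1}}.
\]
\end{lemma}

\begin{proof}
Let $S_{0}$ be the set of tuples at which the output is correct. By Lemma
\ref{hold}, $Z(S_{0})\geq(1-\eta)^{t^{k}}$. We find sets
$S_{0}\supset S_{1}\supset\dots\supset S_{m}$ such that the first $j$ messages are
constant on $S_{j}$, and
\begin{equation}
Z(S_{j})\geq|A_{j}|^{-t^{k-1}}Z(S_{j-1}). \label{step}
\end{equation}

On $S_{j-1}$ the $j$th message is a function $\lambda$ of $x^{(i_{j})}$ alone. For
$a\in A_{j}$, let $S^{a}$ be the part of $S_{j-1}$ on which this message is $a$. For
a grid whose transversals all lie in $S_{j-1}$, consider the list of messages
$a_{\omega}=\lambda(x_{\omega}^{(i_{j})})$. The value $a_{\omega}$ does not depend
on the $i_{j}$th coordinate of $\omega$, so there are at most $|A_{j}|^{t^{k-1}}$
possible lists. For each of them, Lemma \ref{hold} gives
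\[
\Pr\left(x_{\omega}\in S^{a_{\omega}}\text{ for all }\omega\right)
\leq\max_{a}Z(S^{a}).
\]
Summing over the lists, we see that some $S^{a}$ can serve as $S_{j}$ in
(\ref{step}).

On $S_{m}$ the output is both constant and correct. Hence
$S_{m}\subset g^{-1}(b)$ for some $b$, and the lemma follows.
\end{proof}

It remains to dispose of repeated vertices.

\begin{lemma}
\label{dist} Let $k\geq3$, and let $n$ be sufficiently large in terms of $h$.
Suppose that $t\geq2$ is even, $A\geq1$, and $At^{k-2}\leq(\log n)/8$. Then every
set of $h\times t$ grids of probability at least $2^{-At^{k-1}}$ contains a grid in
which $t/2$ entries can be chosen from each row, all the chosen entries being
distinct.
\end{lemma}

\begin{proof}
Reveal the entries of a random grid one at a time. Each repeats an earlier entry
with conditional probability at most $ht/n$. Since $t\leq\log n$, the probability
of at least $t/2$ repetitions is at most
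\[
2^{ht}(ht/n)^{t/2}\leq n^{-t/4}<2^{-At^{k-1}}.
\]
So some grid in the set has fewer than $t/2$ repetitions. Choose the entries among
its first occurrences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be as in Theorem \ref{prot}, and put $K=C+1$ and
$A=(C+2)(\log\log n)^{2}$. Let $t$ be the largest even integer with
$At^{k-2}\leq(\log n)/8$. For large $n$ we have $2\leq t\leq\log n$, and
(\ref{rho}) gives
\[
\rho_{F}(g)\leq(\log n)^{-K}+(kd)^{2}/n\leq t^{-C}.
\]
Apply Theorem \ref{prot} with $\eta=1/t$, and then Lemma \ref{box}. As
$(1-1/t)^{t}\geq1/4$, there is $b\in\{0,1\}$ with
\[
Z(g^{-1}(b))\geq2^{-(2+C\log^{2}t)t^{k-1}}\geq2^{-At^{k-1}}.
\]
By Lemma \ref{dist}, there are $k$ disjoint sets of size $t/2$ on whose product $g$
equals $b$. They form a homogeneous box of the required size.
\end{proof}

\section{\label{ext}Extensions of Theorem \ref{main}}

A property of $k$-graphs is \emph{hereditary} if it is closed under isomorphism
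and under taking induced subgraphs. Theorem \ref{main} covers every such property
with $2^{o(m^{k})}$ members on the vertex set $[m]$. In fact, it is enough to count
the members of a single order.

\begin{theorem}
\label{her} Let $k\geq3$, and let $\mathcal{P}$ be a hereditary property of
$k$-graphs which, for some $d$, has fewer than $2^{d^{k}}$ members on the vertex
set $[kd]$. Then every $G\in\mathcal{P}$ of sufficiently large order $n$ has a
homogeneous $t$-box with
\[
t\geq c(k,d)\left(\frac{\log n}{(\log\log n)^{2}}\right)^{1/(k-2)}.
\]
\end{theorem}

\begin{proof}
Suppose that each of the $2^{d^{k}}$ possible $d$-patterns has a copy in some member
of $\mathcal{P}$. The subgraphs induced by these copies give $2^{d^{k}}$ different
members on the vertex set $[k]\times[d]$, a contradiction. So $\mathcal{P}$ omits a
$d$-pattern, and Theorem \ref{main} applies.
\end{proof}

The construction of Conlon, Fox and Sudakov \cite{CFS12} shows that the exponent in
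Theorems \ref{main} and \ref{her} cannot be raised. Given a $(k-1)$-graph $R$ on a
linearly ordered set, declare a $k$-set to be an edge when its $k-1$ smallest
elements form an edge of $R$. The $k$-graphs obtained in this way form a hereditary
property with at most $m!\,2^{m^{k-1}}$ members on $[m]$. Hence they all omit one
fixed pattern.

Take a homogeneous $t$-box in such a $k$-graph, and discard the part containing its
largest vertex. What remains is a homogeneous $t$-box of $R$. If $R$ is a random
$(k-1)$-graph on $[n]$, the expected number of these is at most
$2n^{(k-1)t}2^{-t^{k-1}}$. This is less than $1$ as soon as $t^{k-2}\geq k\log n$.

\section{\label{sind}Induced subgraphs}

We now turn to Theorems \ref{gen} and \ref{part}. In place of Theorem \ref{prot} we
use the weak regularity argument of Frieze and Kannan \cite{FrKa99}.

Let $\lambda_{1},\dots,\lambda_{k}$ be maps defined on $V^{k-1}$; we call their
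values \emph{labels}. They divide $V^{k}$ into \emph{cells} according to the labels
$\lambda_{1}(x^{(1)}),\dots,\lambda_{k}(x^{(k)})$. Let $\tilde{g}(x)$ be the average
of $g$ over the cell of $x$. Given $0<\eta\leq1/3$, call $x$ and its cell
\emph{sparse} if $\tilde{g}(x)\leq\eta$, \emph{dense} if $\tilde{g}(x)\geq1-\eta$,
and \emph{medium} otherwise. Call $x$ \emph{misplaced} if it is sparse with
$g(x)=1$, or dense with $g(x)=0$. A random tuple is misplaced with probability at
most $\eta$.

For a longer tuple $x$ and a set $e$ of its coordinates, $x_{e}$ denotes the
corresponding subtuple, in increasing order of coordinates.

\begin{lemma}
\label{reg} Let $h\geq k$. There is $C=C(k,h)\geq1$ with the following property. Let
$0<\eta\leq1/3$, let $H$ be a $k$-graph of order $h$, and let $G$ be a $k$-graph of
order $n\geq\eta^{-C}$ with $i_{H}(G)\leq\eta^{C}n^{h}$. Put $B=\eta^{-C}$. Then there
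are maps $\lambda_{1},\dots,\lambda_{k}$, each with at most $2^{B}$ values, such that
for a random $x\in V^{h}$,
\[
\Pr\left(x_{e}\text{ is medium for every }k\text{-set }e\subset[h]\right)\leq\eta.
\]
\end{lemma}

\begin{proof}
Put $N=\binom{h}{k}$ and $\tau=\eta^{N+1}/(2N)$. We seek labels such that
\begin{equation}
\Bigl|\E\,(g-\tilde{g})(x)\prod_{i=1}^{k}\psi_{i}(x^{(i)})\Bigr|\leq\tau
\quad\text{for all }\psi_{i}:V^{k-1}\to[0,1]. \label{cut}
\end{equation}
Start with constant labels. If (\ref{cut}) fails, then by multilinearity it fails
for some $\{0,1\}$-valued functions $\psi_{i}$. Append $\psi_{i}$ to $\lambda_{i}$
for each $i$. The product of the $\psi_{i}$ is constant on the new cells, so by the
Cauchy--Schwarz inequality $\E\,\tilde{g}^{2}$ increases by more than $\tau^{2}$.
Hence (\ref{cut}) holds after at most $\tau^{-2}$ steps, and $\tau^{-2}\leq B$ if
$C$ is large.

Let $V(H)=[h]$. Put $g_{e}=g$ for $e\in E(H)$ and $g_{e}=1-g$ for the other
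$k$-sets $e$, and define $\tilde{g}_{e}$ likewise. For large $C$,
\[
\E\prod_{e}g_{e}(x_{e})\leq h!\,\eta^{C}+h^{2}/n\leq\eta^{N+1}/2.
\]
Replace the factors $g_{e}$ by $\tilde{g}_{e}$ one at a time. Every factor other
than the one being replaced omits some coordinate of $e$. Fixing the coordinates
outside $e$ and applying (\ref{cut}), we see that each replacement changes the
expectation by at most $\tau$. Thus
$\E\prod_{e}\tilde{g}_{e}(x_{e})\leq\eta^{N+1}$. The product is at least $\eta^{N}$
whenever every $x_{e}$ is medium, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $C$ be as in Lemma \ref{reg}, and put $\gamma=1/(2C+2)$ and
$p=1/(2\binom{h}{k})$. Let $C'$ be a sufficiently large constant, and let $t$ be the
largest even integer with $C't^{k-1-\gamma}\leq(\log n)/8$. Put
$\eta=t^{-1/(C+1)}$. Then $\eta^{C}\geq1/t\geq1/\log n$, so Lemma \ref{reg} applies,
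with $B=\eta t$. By the union bound, a random $k$-tuple is sparse or dense with
probability at least $p$.

Consider a random $k\times t$ grid. With probability at least $p/2$, a proportion
at least $p/2$ of its transversals are sparse or dense. With probability at least
$1-p/4$, a proportion at most $4\eta/p$ are misplaced. So both events hold with
probability at least $p/4$. Since $n$ is large, we may assume that $4\eta/p\leq p/4$
and $\ent(4\eta/p)\leq\sqrt{\eta}$.

For each grid satisfying both events, record its $kt^{k-1}$ labels and the set of
$\omega$ for which $x_{\omega}$ is misplaced. The number of records is at most
\[
2^{kBt^{k-1}+\sqrt{\eta}\,t^{k}}\leq2^{(k+1)\sqrt{\eta}\,t^{k}}.
\]
Take a most likely record. It prescribes, for each $\omega$, a set $S_{\omega}$
containing $x_{\omega}$, namely the misplaced part of a cell or the rest of that
cell. For a proportion at least $p/4$ of the indices $\omega$, the set $S_{\omega}$
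consists of the tuples of a sparse or dense cell that are not misplaced, and so $g$
is constant on it. Bounding the other factors in Lemma \ref{hold} by $1$, we obtain
\[
\max_{b}Z(g^{-1}(b))\geq\left(\frac{p}{4}\,2^{-(k+1)\sqrt{\eta}\,t^{k}}\right)^{4/p}
\geq2^{-C't^{k-\gamma}}.
\]
Lemma \ref{dist}, with $A=C't^{1-\gamma}$, gives a homogeneous $(t/2)$-box. Any
positive $\delta<1/(k-1-\gamma)-1/(k-1)$ will therefore do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{part}]
We follow the scheme of \cite{Nik06}. Ramsey's theorem gathers sparse or dense
cells into groups, a group yields one almost homogeneous set, and such sets are
then removed one after another. We may assume that $\varepsilon<1$.

\medskip
\emph{1 Finding one set}

We first show that, for suitable $\xi_{0},c_{0}>0$, the condition
$i_{H}(G)\leq\xi_{0}n^{h}$ forces an $(\varepsilon/2)$-homogeneous set of size at
least $c_{0}(\log n)^{1/(k-2)}$.

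Fix an integer $m\geq\max\{h,2k^{2}/\varepsilon\}$. Choose $M$ so that every
$3$-colouring of the $k$-subsets of $[M]$ has a monochromatic $m$-set. Put
$N=\binom{M}{k}$, and choose $\eta>0$ with
\[
\binom{M}{h}\eta\leq\frac{1}{4},\qquad2^{k}\cdot25N\eta\leq\frac{\varepsilon}{4}.
\]
Apply Lemma \ref{reg}, taking $\xi_{0}=\eta^{C}$, and put $B'=k\binom{M}{k-1}B$.

The \emph{class} of $x\in V^{M}$ is the list of the labels $\lambda_{i}(x_{f})$,
where $i\in[k]$ and $f$ runs over the $(k-1)$-subsets of $[M]$. It determines the
cell of each $x_{e}$. Call a class \emph{good} if there is an $m$-set
$I\subset[M]$ such that the tuples $x_{e}$ with $e\subset I$ are all sparse or all
dense. By the choice of $M$, a tuple whose class is not good has $h$ coordinates on
which every $x_{e}$ is medium. So a random tuple has a good class with probability
at least $3/4$.

Let $\varphi(x)$ be the number of $k$-sets $e\subset[M]$ for which $x_{e}$ is
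misplaced; then $\E\,\varphi\leq N\eta$. For an $M\times t$ grid, let
$\bar{\varphi}$ be the average of $\varphi$ over its transversals. By Markov's
inequality, with probability at least $1/3$ we have $\bar{\varphi}\leq3N\eta$ and at
least a quarter of the transversals have good classes.

For each class $a$, define $f_{a}:V^{M}\to[0,1]$ by
\[
f_{a}(x)=1_{\{x\text{ has class }a\}}\,2^{-(B'/\eta)\,t^{k-1-M}\varphi(x)}.
\]
The classes of all the transversals of a grid are determined by
$k\binom{M}{k-1}t^{k-1}$ labels, so there are at most $2^{B't^{k-1}}$ possible lists
$(a_{\omega})$ of classes. Consequently some list, at least a quarter of whose terms
are good, satisfies
\[
\E\prod_{\omega}f_{a_{\omega}}(x_{\omega})
\geq\frac{1}{3}\,2^{-(3N+1)B't^{k-1}}\geq2^{-6NB't^{k-1}}.
\]
By Lemma \ref{hold}, some good class $a$ has $Z(f_{a})\geq2^{-24NB't^{k-1}}$.

Put $A=25NB'$. The grids with $\bar{\varphi}>25N\eta$ contribute at most
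$2^{-At^{k-1}}\leq Z(f_{a})/2$ to $Z(f_{a})$. Hence, with probability at least
$2^{-At^{k-1}}$, every transversal has class $a$ and $\bar{\varphi}\leq25N\eta$. Let
$t$ be the largest even integer with $At^{k-2}\leq(\log n)/8$. Lemma \ref{dist}
provides such a grid, together with disjoint sets $U_{1},\dots,U_{M}$ of size $t/2$
taken from its rows.

Let $I$ witness that $a$ is good, and put $U=\bigcup_{i\in I}U_{i}$. For each
$k$-set $e\subset I$, the proportion of misplaced tuples in $\prod_{i\in e}U_{i}$ is
at most $2^{k}\bar{\varphi}\leq\varepsilon/4$. The proportion of $k$-subsets of $U$
with two vertices in one $U_{i}$ is at most $\binom{k}{2}/m\leq\varepsilon/4$. Thus
$U$ is $(\varepsilon/2)$-homogeneous, and its size $mt/2$ is as claimed.

\medskip
\emph{2 Exhausting the vertex set}

Put $\beta=\varepsilon/(6k)$, $\xi=\xi_{0}\beta^{h}$ and
$u=\lfloor c_{0}(\log\beta n)^{1/(k-2)}\rfloor$. Every set of at least $\beta n$
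vertices induces a $k$-graph to which Step 1 applies. By averaging over subsets, it
contains an $(\varepsilon/2)$-homogeneous set of size exactly $u$. Remove such sets
until fewer than $\beta n$ vertices remain.

At least $(1-\beta)n/u$ sets have been removed. Share out the remaining vertices
among them as evenly as possible. Each set receives at most $2\beta u+1\leq3\beta u$
new vertices, so a proportion at most $3k\beta=\varepsilon/2$ of its $k$-subsets
contain a new vertex. The enlarged sets are therefore $\varepsilon$-homogeneous, and
they form the required partition.
\end{proof}

\end{document}
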